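\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.3in,top=1in,right=1.3in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Ku}{\mathsf{A}}
\newcommand{\linedef}[1]{\textsf{#1}}

\begin{document}

\title{The zeta function of a nongeometric K3 category, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auel and Petok found by computer a special cubic fourfold over $\Q$ that has no associated twisted K3 surface, although modulo $2$ its K3 category has a Weil polynomial of K3 type. We prove their theorem, including its assertion on specialization of Chow groups, without a computer. Our example is a cyclic cubic fourfold containing a Veronese surface.
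\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^5$ be a smooth cubic fourfold. Its \linedef{K3 category}, introduced by Kuznetsov~\cite{Kuz}, is
\[
\Ku_X=\langle\OO,\OO(1),\OO(2)\rangle^\perp\subset\Db(X).
\]
Over a finite field, Auel and Petok~\cite{AP} attach to $\Ku_X$ point counts and a Weil polynomial, which agree with those of a K3 surface $S$ when $\Ku_X\cong\Db(S)$. They show that these invariants can pass the standard tests for a K3 surface even when $X$ is the reduction of a special cubic fourfold with no associated twisted K3 surface. This is \cite[Theorem~2]{AP}, whose stronger form is \cite[Theorem~4.1]{AP}. (Their Theorem~1 reports statistics from a database, and we do not revisit it.)

In this note, we prove the stronger form using the cubic $X\subset\P^5_\Z$ defined by
\begin{equation}\label{eq:X}
\begin{split}
x_0^3={}&x_5^3+3x_5\bigl(x_4^2+x_5(x_2-x_3)\bigr)\\
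&+x_3\bigl(x_2^2+x_1(x_2-x_1-x_3-2x_4-x_5)\bigr)-x_1^2x_4 .
\end{split}
\end{equation}

\begin{theoremintro}\label{thm:main}
The cubic fourfold $X_\Q$ is smooth and special, and:
\begin{enumerate}
\item $X_\C$ is neither admissible nor twisted admissible, and there is no twisted K3 surface $(S,\alpha)$ over $\C$ with $\Ku_{X_\C}\cong\Db(S,\alpha)$;
\item $X_{\F_2}$ is smooth, and specialization gives an isomorphism $\CH^2(X_{\overline{\Q}})\cong\CH^2(X_{\overline{\F}_2})$;
\item the point counts $|\Ku_{X_{\F_2}}(\F_{2^n})|$ are positive and strictly increasing in $n$, and the Weil polynomial of $\Ku_{X_{\F_2}}$ is of K3 type.
\end{enumerate}
\end{theoremintro}

The example in \cite{AP} is a lift, with coefficients of up to six digits, of a cubic taken from the census \cite{AKPW}. Its smoothness, the presence of a scroll and a Veronese surface, and their intersection number are checked in Magma. Its Weil polynomial comes from a point counting algorithm, with counts reported up to $\F_{2^{11}}$. We keep the strategy of that proof, which is to exhibit a lattice of rank $3$ and bound the rank by reduction modulo $2$; see also van Luijk~\cite{vL} and Addington and Auel~\cite{AA}.

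The simplification comes from the automorphism of order $3$ visible in \eqref{eq:X}. It produces a second surface from the first, determines their intersection number, and shows that the resulting lattice is saturated. It also makes the Weil polynomial even and identifies it, modulo $3$, with one coming from a hyperelliptic curve. The only enumeration left is that of one rational function at fourteen points of $\P^1$, over fields with at most $32$ elements, and it is printed in full below. Neither the census nor the Tate conjecture is used.

The tools have well-known precedents. Allcock, Carlson, and Toledo~\cite{ACT} study cyclic cubic fourfolds through their cohomology as a module over the Eisenstein integers, and reducing a cubic character modulo $\sqrt{-3}$ is a classical device. Bombieri and Swinnerton-Dyer~\cite{BSD} count points on cubic threefolds by means of a double cover of curves. Kedlaya~\cite{Ked} recovers Weil polynomials from congruences and the location of their roots, and Elsenhans and Jahnel~\cite{EJ} constrain them using discriminants of algebraic classes.

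We recall the terminology and the general facts we need in Section~\ref{sec:background}. We construct the lattice in Section~\ref{sec:lattice} and compute the Weil polynomial in Section~\ref{sec:zeta}. The theorem is deduced in Section~\ref{sec:proof}.

\section{Point counts and markings}\label{sec:background}

\subsection{Weil polynomials of K3 type}\label{ss:K3type}
Let $Y$ be a smooth cubic fourfold over $\F_2$, and let $F$ be Frobenius acting on the primitive cohomology $H^4_{\mathrm{pr}}(\overline{Y},\Q_\ell(2))$. The \linedef{Weil polynomial} of $\Ku_Y$ is $L(T)=\det(1-TF)$, and for $q=2^n$ its \linedef{point count} over $\F_q$ is
\begin{equation}\label{eq:N}
N_n=\frac{|Y(\F_q)|-1-q^2-q^4}{q}=1+q^2+q\tr F^n .
\end{equation}
By the Weil conjectures, $L\in\Q[T]$ has degree $22$ and its roots lie on the unit circle. Its Newton polygon lies on or above the Hodge polygon \cite{Maz}, which has slopes $-1,0,\dots,0,1$. Hence $2L\in\Z_2[T]$.

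Following \cite[Section~3]{AP}, cf.\ \cite{KS,Tae}, we call $L$ of \linedef{K3 type} if:
\begin{enumerate}
\item[(a)] $L(1)=0$, and $L\in\Z_\ell[T]$ for all odd primes $\ell$;
\item[(b)] the polynomial $L_{\mathrm{trc}}$ left after removing all cyclotomic factors is either $1$, or has Newton polygon on or above the polygon with slopes $-1,0,\dots,0,1$ and is a power of an irreducible polynomial whose part of negative slope is irreducible over $\Q_2$;
\item[(c)] $0\le N_n\le N_m$ whenever $n\mid m$;
\item[(d)] if $L=(1-T)^rL_1$ with $L_1(1)\ne0$, then $2L_1(-1)$ is a square, possibly zero.
\end{enumerate}

\subsection{Cycles and markings}\label{ss:cycles}
Now let $Y$ be a smooth cubic fourfold over an algebraically closed field, with hyperplane class $h$. We use the standard facts that $\CH^2(Y)$ is torsion-free and that $\CH^2(Y)\otimes\Q_\ell$ injects into $H^4(Y,\Q_\ell(2))$.\footnote{These serve only to identify $\CH^2(Y)$ with its quotient by numerical equivalence. Injectivity is the Bloch--Srinivas argument \cite{BS}, as $Y$ is unirational and $H^3(Y,\Q_\ell)=0$; in characteristic $p$ one uses alterations, cf.\ \cite{ACV}. For every prime $\ell$, the $\ell$-torsion of $\CH^2(Y)$ is a subquotient of $H^3(Y,\Z/\ell(2))$, see \cite{CSS}. For $\ell\ne p$ this group vanishes by the Lefschetz theorem. For $\ell=p$ it is $H^1(Y,\Omega^2_{\log})$, which vanishes by the sequence $0\to\Omega^2_{\log}\to\Omega^2\to\Omega^2/d\Omega^1\to0$ and the Cartier isomorphism, since $H^1(\Omega^2)=H^0(\Omega^2)=H^0(\Omega^3)=0$.}

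Over $\C$, a \linedef{marking} is a primitive rank $2$ lattice of integral Hodge classes containing $h^2$, and $Y$ is \linedef{special} if it has one. Every marking lies in $\CH^2(Y)\otimes\Q$ by Zucker~\cite{Zuc}. An even integer is \linedef{admissible} if it is divisible by none of $4$, $9$, and the odd primes $p\equiv2\pmod3$, and a square times such an integer is \linedef{twisted admissible}. We apply the same words to $Y$ if it has a marking with such a discriminant. Huybrechts \cite[Theorem~1.4(i)]{Huy} shows that if $\Ku_Y\cong\Db(S,\alpha)$ for a twisted K3 surface $(S,\alpha)$, then $Y$ is twisted admissible. Note that a twisted admissible integer has even $5$-adic valuation.

\section{A cyclic cubic fourfold containing a Veronese surface}\label{sec:lattice}

\begin{lemma}\label{lem:smooth}
The cubics $X_{\F_2}$ and $X_\Q$ are smooth, and $X$ contains the Veronese surface $V$ parametrized by
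\[
(x_0,\dots,x_5)=\bigl(uw+v^2-w^2,\ w^2,\ (u+v)w,\ u^2+vw,\ uv,\ v^2-w^2\bigr).
\]
\end{lemma}

\begin{proof}
These six forms are a $\Z$-basis of the quadratic forms in $u,v,w$. Put $t=uw$, so that $x_0^3=x_5^3+3x_5\,t(t+x_5)+t^3$. Then \eqref{eq:X} follows from the identities
\begin{gather*}
t(t+x_5)=x_4^2+x_5(x_2-x_3),\qquad t^3=x_3\cdot tx_1-x_1^2x_4,\\
tx_1=x_2^2+x_1(x_2-x_1-x_3-2x_4-x_5).
\end{gather*}
After replacing $x_2$ by $x_2+x_5$, the equation of $X_{\F_2}$ becomes
\begin{equation}\label{eq:X2}
x_0^3+x_2x_5^2+x_5x_4^2+x_1^2x_4+x_1x_3^2+(x_1^2+x_1x_2+x_2^2)x_3=0 .
\end{equation}
At a singular point, the derivatives with respect to $x_0,x_4,x_5,x_3,x_2,x_1$ would force, in turn, the vanishing of $x_0,x_1,x_4,x_2,x_5,x_3$. So $X_{\F_2}$ is smooth, and therefore so is $X_\Q$.
\end{proof}

Let $\omega$ be a primitive cube root of unity, and let $\sigma$ be the automorphism $x_0\mapsto\omega x_0$ of $X_{\Z[\omega]}$.

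\begin{prop}\label{prop:lattice}
Let $k$ be algebraically closed of characteristic $0$ or $2$. The classes $h^2,V,\sigma V$ span a lattice $M\subseteq\CH^2(X_k)$ of rank $3$, and:
\begin{enumerate}
\item for any $\gamma\in M\otimes\Q_5$ not proportional to $h^2$, the discriminant $3\gamma^2-(\gamma.h^2)^2$ is nonzero and has odd valuation;
\item if $\CH^2(X_k)$ has rank $3$, then $\CH^2(X_k)=M$.
\end{enumerate}
\end{prop}

\begin{proof}
If $l$ is the class of a line on $V\cong\P^2$, then the normal bundle of $V$ has total Chern class $(1+2l)^6(1+6l)^{-1}(1+l)^{-3}=1+3l+12l^2$. So $V^2=12$, as in \cite{Has}. Pushing forward to $X_k/\langle\sigma\rangle=\P^4$ and pulling back gives
\begin{equation}\label{eq:norm}
(1+\sigma+\sigma^2)\gamma=(\gamma.h^2)\,h^2\qquad\text{for all }\gamma\in\CH^2(X_k).
\end{equation}
Taking $\gamma=V$ shows that $M$ is stable under $\sigma$ and that $12+2\,V.\sigma V=16$. Thus $M$ has Gram matrix
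\[
\begin{pmatrix}3&4&4\\4&12&2\\4&2&12\end{pmatrix},
\]
of determinant $100$. For $\gamma=aV+b\,\sigma V+ch^2$, the discriminant in (1) is $20(a^2-ab+b^2)$. This proves (1), because $a^2-ab+b^2$ is anisotropic modulo $5$.

In (2), the square of the order of $\CH^2(X_k)/M$ divides $100$, so this group is cyclic of order dividing $10$. By \eqref{eq:norm} it is killed by $1+\sigma+\sigma^2$. As $1+x+x^2$ has no root modulo $2$ or $5$, the group is trivial.
\end{proof}

\section{The zeta function of the reduction}\label{sec:zeta}

From now on $F$, $L$, and $N_n$ refer to $X_{\F_2}$. This section proves the following.

\begin{prop}\label{prop:L}
We have $L(T)=(1-T^2)R(T^2)$, where
\[
2R(U)=2+U^2+U^4+2U^5+U^6+U^8+2U^{10}.
\]
\end{prop}

\subsection{A character sum in one variable}
We first find two traces, and $L$ modulo $3$.

\begin{lemma}\label{lem:mod3}
We have $\tr F^n=0$ for odd $n$, $\tr F^2=2$, and $\tr F^4=0$. The coefficients of $L$ lie in $\Z[\frac12]$, and with $U=T^2$,
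\begin{equation}\label{eq:mod3}
L(T)\equiv(1-U)(1-U^2-U^4+U^5-U^6-U^8+U^{10})\pmod 3.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=2^n$ and $\psi(x)=(-1)^{\mathrm{Tr}_{\F_q/\F_2}(x)}$. The section $x_1=0$ of \eqref{eq:X2} has $q^3$ points with $x_2\ne0$, another $q^2$ with $x_2=0\ne x_4$, and $q+1$ with $x_2=x_4=0$. On the chart $x_1=1$, write $s=x_2$ and $Q=s^2+s+1$. The number of points there is
\[
q^4+\frac1q\sum_{t\ne0}\ \sum_{x_0,s,x_3,x_4,x_5}\psi\bigl(t(x_0^3+sx_5^2+x_5x_4^2+x_4+x_3^2+Qx_3)\bigr).
\]
The sum $\sum_x\psi(ax^2+bx)$ is $q$ if $a=b^2$ and $0$ otherwise. So summing over $x_4$ and $x_3$ imposes $x_5=t=Q^{-2}$. Substituting $x_0=Qx$ and comparing with \eqref{eq:N}, we get
\[
q\tr F^n=\sum_{s\in\F_q,\ Q\ne0}\psi(s/Q^6)\sum_{x\in\F_q}\psi(Qx^3).
\]
For odd $n$, cubing is bijective and the inner sum vanishes. For $n=2m$, let $\chi$ be a fixed cubic character of $\F_4^\times$ composed with the norm from $\F_q$. The Gauss sums of $\chi$ and $\bar\chi$ equal $2$ over $\F_4$, hence $-(-2)^m$ over $\F_q$ by the Hasse--Davenport relation. So the inner sum is $-(-2)^m(\chi(Q)+\bar\chi(Q))$. Since $s\mapsto s^2$ exchanges the contributions of $\chi$ and $\bar\chi$,
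\begin{equation}\label{eq:S}
\tr F^{2m}=-2\left(-\tfrac12\right)^mS_m,\qquad S_m=\sum_{s\in\F_{4^m},\ Q\ne0}\chi(Q)\,\psi(s/Q^6).
\end{equation}
Equivalently,
\[
L(T)=\prod_s\Bigl(1-\chi(Q)\,\psi(s/Q^6)\,(-T^2/2)^{\deg s}\Bigr)^{-1},
\]
where $s$ runs over the closed points of $\mathbb{A}^1_{\F_4}$ with $Q\ne0$, and the characters are those of the residue field. In particular, $L$ has coefficients in $\Z[\omega,\frac12]\cap\Q=\Z[\frac12]$. Modulo $1-\omega$, both $\chi(Q)$ and $-\frac12$ become $1$. Grouping the points by their images in $\P^1_{\F_2}$ then gives
\begin{equation}\label{eq:PP}
L(T)\equiv(1-T^2)P(T)P(-T)\pmod3,\qquad P(T)=\prod_s\bigl(1-\varepsilon_sT^{\deg s}\bigr)^{-1}.
\end{equation}
Here $\varepsilon_s=\psi(s/Q^6)$, the product is over the closed points of $\P^1_{\F_2}$ other than $Q=0$, and the factor $1-T^2$ removes $s=\infty$.

Now $P$ is the numerator of the zeta function of the curve $z^2+z=s/Q^6$. As $s=Q+(s+1)^2$, this curve is also given by $z^2+z=1/Q^5+(s+1)/Q^3$. The right side has two poles of order $5$, so the genus is $5$, and $P$ is determined by the points of degree at most $5$. The signs at $s=0,1,\infty$ are $+,-,+$, and the only point of degree $2$ is $Q=0$. The remaining points are as follows.
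\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc|ccc|cccccc}
&\multicolumn{2}{c|}{\F_8\colon g^3=g+1}&\multicolumn{3}{c|}{\F_{16}\colon g^4=g+1}&\multicolumn{6}{c}{\F_{32}\colon g^5=g^2+1}\\ \hline
s&g&g^3&g&g^3&g^7&g&g^3&g^5&g^7&g^{11}&g^{15}\\
Q&g^5&g^5&g^{10}&g^8&g^4&g^{11}&g^{18}&g^{22}&g^3&g^{17}&g^{20}\\
s/Q^6&g^6&g&g&1&g^{13}&g^{28}&g^{19}&g^{28}&g^{20}&g^2&g^{19}\\
\varepsilon_s&-&+&+&+&-&+&+&+&-&+&+
\end{array}
\]
Thus $P\equiv(1-T)^{-2}(1+T)^{-1}(1+T^4+4T^5)$ modulo $T^6$, and by the functional equation
\[
P=1+T+2T^2+2T^3+4T^4+8T^5+8T^6+8T^7+16T^8+16T^9+32T^{10}.
\]
Substituting in \eqref{eq:PP} gives \eqref{eq:mod3}.

Finally, $s=0$ and $s=1$ each contribute $1$ to $S_m$, so $S_1=2$. At the three points of degree $4$ the table shows that $Q$ is not a cube, so each contributes $2(\omega+\omega^2)\varepsilon_s=-2\varepsilon_s$ to $S_2$. Hence $S_2=0$, and \eqref{eq:S} gives the two traces.
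\end{proof}

\subsection{Recovering the Weil polynomial}
Three coefficients remain unknown. The lattice $M$ supplies a congruence modulo $5$, after which the location of the roots leaves one possibility.

\begin{proof}[Proof of Proposition~\ref{prop:L}]
By Lemma~\ref{lem:mod3}, $L$ is even. Since $F$ fixes the nonzero primitive class $3V-4h^2$, we can write $L=(1-T^2)R(T^2)$. By Lemma~\ref{lem:mod3} and Section~\ref{ss:K3type}, we have $2R\in\Z[U]$ and $R=1+\frac12U^2+O(U^3)$. The roots of $R$ lie on the unit circle and its leading coefficient is $1$ modulo $3$, so $R$ is palindromic. Therefore $2R(U)=U^5\rho(U+U^{-1})$, where
\[
\rho(y)=2y^5-9y^3+Ay^2+By+C\in\Z[y]
\]
has all of its roots $y_1,\dots,y_5$ in $[-2,2]$. Expanding,
\[
2R=2+U^2+AU^3+(B-7)U^4+(2A+C)U^5+\cdots,
\]
so \eqref{eq:mod3} says that $(A,B,C)\equiv(0,8,2)\pmod 3$. We must show that equality holds.

We claim that $5$ divides $\rho(2)=2R(1)$. The lattice $H^4_{\mathrm{pr}}(X_{\overline{\F}_2},\Z_5(2))$ is unimodular, and $F^2$ is an isometry of it with characteristic polynomial $(U-1)^2R(U)^2$. If $R(1)$ were a $5$-adic unit, the generalized eigenspace for $1$ would be an orthogonal direct summand of rank $2$, and so would contain a class $\gamma$ with $\gamma^2$ a unit. But the generators of $M$ are defined over $\F_4$, so this eigenspace spans the primitive part of $M\otimes\Q_5$. This contradicts Proposition~\ref{prop:lattice}(1). Together with the congruence modulo $3$, the claim gives
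\begin{equation}\label{eq:mod15}
\rho(2)=4A+2B+C-8\equiv10\pmod{15}.
\end{equation}

Next we show that $B\le8$. By Newton's identities, the power sums $p_j=\sum_iy_i^j$ satisfy
\[
p_1=0,\quad p_2=9,\quad p_3=-\tfrac32A,\quad p_4=\tfrac{81}2-2B,\quad p_6=\tfrac92(p_4-B)+\tfrac34A^2 .
\]
Projecting the vectors $(y_i^2)$ and $(y_i^3)$ of $\mathbb{R}^5$ to the plane with orthogonal basis $(1,\dots,1)$, $(y_i)$ gives
\[
p_4\ge\tfrac15p_2^2+\tfrac19p_3^2,\qquad p_6\ge\tfrac15p_3^2+\tfrac19p_4^2 .
\]
The first inequality gives $B\le12$. If $B=11$, the first gives $A^2<10$ and the second $A^2>14$. As $B\equiv2\pmod3$, it follows that $B\le8$.

Now $0\le\rho(2)\le\rho(2)-\rho(-2)=4B-16\le16$. By \eqref{eq:mod15} we get $\rho(2)=10$, hence $B=8$ and $C=2-4A$. The inequality of arithmetic and geometric means gives $(C/2)^2=\prod_iy_i^2\le(9/5)^5<25$, so $|2-4A|<10$. Since $3\mid A$, we conclude that $A=0$ and $C=2$.
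\end{proof}

\section{Specialization and nongeometricity}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Smoothness is Lemma~\ref{lem:smooth}, and $X_\C$ is special by Proposition~\ref{prop:lattice}.

We first check that $R$ has no cyclotomic factor. Since $2R\equiv U^2(1+U)^6\pmod2$, a root of unity $\zeta$ with $R(\zeta)=0$ would have $2$-power order and degree at most $6$, so $\zeta^8=1$. But $\rho(y)=2y^5-9y^3+8y+2$ vanishes at none of $0,\pm\sqrt2,\pm2$.

Thus exactly three eigenvalues of Frobenius on $H^4(X_{\overline{\F}_2},\Q_\ell(2))$, counted with multiplicity, are roots of unity. Every cycle is defined over a finite field, so $\CH^2(X_{\overline{\F}_2})$ has rank at most $3$, and it equals $M$ by Proposition~\ref{prop:lattice}(2). The specialization map is injective because it is compatible with cycle classes \cite[\S20.3]{Ful}. It is surjective because $h^2$, $V$, and $\sigma V$ lift to $\Z[\omega]$. This proves (2).

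Every cycle on $X_\C$ is algebraically equivalent to one defined over $\overline{\Q}$, so $\CH^2(X_\C)=M$ as well. By Proposition~\ref{prop:lattice}(1), the discriminant of every marking has odd $5$-adic valuation. In view of Section~\ref{ss:cycles}, this proves (1).

For (3), Lemma~\ref{lem:mod3} gives $N_2=25$, and $N_n=1+4^n$ for $n=4$ and for odd $n$. For $n\ge6$ we have $|N_n-1-4^n|\le22\cdot2^n<\frac12 4^n$. So $\frac12 4^n<N_n<2\cdot4^n$ for all $n$. The point counts are therefore positive and strictly increasing, which gives (c). Conditions (a) and (d) are read off from Proposition~\ref{prop:L}, as $L(1)=L(-1)=0$.

It remains to check (b). The Newton polygon of $L_{\mathrm{trc}}=R(T^2)$ has vertices $(0,0)$, $(4,-1)$, $(16,-1)$, $(20,0)$, so it lies on or above the required polygon. Its part of negative slope has degree $4$ and slope $-\frac14$, hence is irreducible over $\Q_2$. So only one irreducible factor of $L_{\mathrm{trc}}$ over $\Q$ has a negative slope. Any other factor, normalized to have constant term $1$, would lie in $\Z[T]$ and be cyclotomic by Kronecker's theorem. Thus $L_{\mathrm{trc}}$ is irreducible, and (b) holds.
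\end{proof}

\begin{remark}
The proof uses only $V$, $\sigma$, and the reduction modulo $2$. It therefore applies unchanged if we add to \eqref{eq:X} twice any integral cubic form in $x_1,\dots,x_5$ that vanishes on $V$. Such forms make up a group of rank at least $35-28=7$.
\end{remark}

\end{document}
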